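\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{Sharp criteria and exact rates of ergodicity for a conservative interacting particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
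\maketitle

\begin{abstract}
\noindent We study the conservative particle system of Brze\'zniak, Flandoli, Neklyudov and Zegarli\'nski with arbitrary positive coefficients. We give necessary and sufficient conditions for exponential convergence to equilibrium in $L^p$, in entropy, and in total variation from almost every and from every initial configuration. In each case we find the exact rate. In particular, exponential convergence in total variation is possible without anomalous dissipation.
\end{abstract}

\section{Introduction}

In this paper we determine when, and at what rate, the system
\begin{equation}\label{system}
dX_n=k_{n-1}X_{n-1}\circ dW_{n-1}-k_nX_{n+1}\circ dW_n,\qquad n\ge1,
\end{equation}
converges exponentially to its Gaussian equilibrium $\mu$. The system is the linear part of the stochastic dyadic model \cite{BFM}, and it is also an inhomogeneous Brownian momentum process \cite{GKR}. Let $P_t$ be its $\mu$-symmetric semigroup and $\cA(f)=\sum_n\mu|\partial_nf|^2$. For $k_n=\lambda^n$, $\lambda>1$, Brze\'zniak, Flandoli, Neklyudov and Zegarli\'nski \cite[Theorem 6.1]{BFNZ} proved that
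\begin{equation}\label{old}
\cA(P_tf)\le Ce^{-t/\nu}\cA(f),\qquad \nu=\sum_{n\ge1}\frac n{k_n^2}.
\end{equation}

We allow any positive coefficients. The optimal form of \eqref{old} is $\cA(P_tf)\le e^{-2gt}\cA(f)$, where
\begin{equation}\label{g}
g=\min\Big\{\gamma,\ \tfrac12\inf_n(k_{n-1}^2+k_n^2)\Big\}
\end{equation}
and $\gamma$ is the bottom of the spectrum of a birth and death process. Four kinds of convergence are then decided by the dyadic pieces of the series $\nu$,
\[
b_l=\sum_{2^l\le n<2^{l+1}}\frac n{k_n^2},\qquad l\ge0 .
\]
\begin{center}\small
\begin{tabular}{lll}
exponential convergence & holds if and only if & exact rate\\ \hline
in $L^p(\mu)$, $1<p<\infty$ & (C1) $\sup_l b_l<\infty$ & $g$\\
in total variation, a.e.\ start & (C2) $\sum_l e^{-s/b_l}<\infty$ for some $s>0$ & $g$\\
in entropy (uniformly) & (C3) $\sum_l b_l<\infty$ & $\gamma$\\
in total variation, every start & (C4) $\sum_l b_l<\infty$ and $\sup_l lb_l<\infty$ & $g$
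\end{tabular}
\end{center}
The precise statements are Theorems \ref{thm:Lp}--\ref{thm:every}. Each condition is strictly stronger than the preceding one. The threshold for (C1) is $k_n^2\asymp n^2$, and that for (C2) is $k_n^2\asymp n^2\log\log n$. When (C2) fails, almost all transition probabilities stay singular to $\mu$ forever.

For constant coefficients the convergence is polynomial \cite{INZ}. The birth and death process, and the estimate of its lifetime behind \eqref{old}, come from \cite{BFM}. The closest later result is that of Kim and Sau \cite{KS}: on a finite graph, the Brownian energy process with reservoirs has the spectral gap of one killed random walk. Our $L^2$ identity is its counterpart for the infinite system, including functions that are not even in each variable. Our upper bound for the entropy follows the method of Bonetto, Han and Loss \cite{BHL} for the Kac model; see also \cite{BGLR}.

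A spectral gap does not by itself give the exact rate in $L^p$, or any convergence in total variation, and the system never satisfies a logarithmic Sobolev inequality (Remark \ref{rem:LSI}). The main new ingredients are a lower bound for the generator that grows with the occupation numbers (Proposition \ref{prop:log}), a bound for the trace of $P_t$ by the one-particle trace (Proposition \ref{prop:trace}), and a matching singularity result (Proposition \ref{prop:sing}).

\section{The system}

Let $(W_n)$ be independent Brownian motions, $k_0=0$, $k_n>0$ for $n\ge1$, and $d_n=k_{n-1}^2+k_n^2$. We write $|\cdot|$ for the norm of $l^2$ and $(e_n)$ for its basis. Put
\[
(\triangle u)_n=k_n^2(u_{n+1}-u_n)+k_{n-1}^2(u_{n-1}-u_n),\qquad
\cD(u)=\sum_nk_n^2(u_{n+1}-u_n)^2,
\]
and let $\gamma$ be the infimum of $\cD(u)/|u|^2$ over finitely supported $u\ne0$. Since $\gamma\le\cD(e_n)=d_n$, the number \eqref{g} satisfies $\gamma/2\le g\le\gamma$.

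Let $p_t(i,j)$ be the transition function of the minimal birth and death process with generator $\triangle$. It is the increasing limit of the transition functions $p^N_t$ of the process killed at $N+1$, and it is a symmetric semigroup on $l^2$ with $\|p_t\|=e^{-\gamma t}$. Denote the lifetime of the process by $\tau$ and set
\[
s_t(n)=\mathbf P_n(\tau>t)=\sum_jp_t(n,j),\qquad \theta(t)=s_t(1),\qquad Q(t)=\sum_ns_t(n)=|s_{t/2}|^2 .
\]
The process started at $1$ visits every $n$, so $\theta(t)=\max_ns_t(n)$. The Green function is
\[
G(i,j)=\int_0^\infty p_t(i,j)\,dt=R_{\max(i,j)},\qquad R_n=\sum_{m\ge n}k_m^{-2}\in(0,\infty].
\]
In particular $\int_0^\infty\theta(t)\,dt=\sum_nR_n=\nu$.

Our state space is
\[
W=\Big\{x:\ \|x\|_W^2=\sum_nw_nx_n^2<\infty\Big\},\qquad w_n=\int_0^\infty e^{-t}p_t(1,n)\,dt .
\]
We have $\sum w_n\le1$ and $p_tw\le e^tw$. Summing the equation $(1-\triangle)w=e_1$ gives $k_n^2(w_n-w_{n+1})\ge1-\sum_iw_i=\mathbf E_1e^{-\tau}$. Hence
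\begin{equation}\label{wR}
w_n\le R_n\le Cw_n\qquad\text{if }\nu<\infty .
\end{equation}
For $k_n=\lambda^n$ we thus recover the space $\{\sum k_n^{-2}x_n^2<\infty\}$ of \cite{BFNZ}.

Let $U_t^N$ be the fundamental matrix of the Galerkin system
\begin{equation}\label{galerkin}
dX_n=k_{n-1}X_{n-1}dW_{n-1}-k_nX_{n+1}dW_n-\tfrac12d_nX_ndt,\quad n\le N,\qquad X_{N+1}=0 .
\end{equation}
We extend $U_t^N$ and $p_t^N$ by zero to infinite matrices.

\begin{lemma}\label{lem:U}
(i) $U_t^N$ is a contraction, $\E U_t^N=\diag(e^{-d_nt/2})_{n\le N}$ and $\E U^N_t(i,j)^2=p_t^N(i,j)$. Distinct entries of one row, or of one column, are orthogonal in $L^2(\Omega)$. In particular
\begin{equation}\label{UU}
\E\,U_t^N(U_t^N)^*=\E\,(U_t^N)^*U_t^N=\diag(p_t^N1).
\end{equation}

(ii) The rows of $U_t^N$ converge in $L^2(\Omega;l^2)$ to those of a random contraction $U_t$ of $l^2$, which has the same properties with $p_t$ in place of $p_t^N$. For $x\in W$ the vector $U_tx$ is defined in $L^2(\Omega;W)$, $\E\|U_tx\|_W^2\le e^t\|x\|_W^2$, and $(U_t^Nx)_i\to(U_tx)_i$ in $L^2(\Omega)$.
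\end{lemma}

\begin{proof}
By It\^o's formula, solutions of \eqref{galerkin} satisfy $d|X|^2=-k_N^2X_N^2dt$, and $q_n=\E X_n^2$ solves $q'=\triangle q$ with $q_{N+1}=0$. The mean is read off from \eqref{galerkin}. For signs $\epsilon_n$, replacing $W_n$ by $\epsilon_n\epsilon_{n+1}W_n$ multiplies $U_t^N(i,j)$ by $\epsilon_i\epsilon_j$, for all $N$ at once. This gives the orthogonality and proves (i).

For (ii) we filter the noise, in the spirit of \cite{LR}. Let $j\le N<M$, and condition the first $N$ equations for $U_t^Me_j$ on $W_1,\dots,W_{N-1}$. The integral against $W_N$ disappears and we obtain \eqref{galerkin}. So $(U_t^N(i,j))_{N\ge\max(i,j)}$ is a bounded martingale. The limits form a contraction $U_t$, and
\[
\E\,(U_t-U_t^N)(i,j)^2=(p_t-p_t^N)(i,j).
\]
The sign symmetry applies to $U_t$ and to $U_t-U_t^N$ as well. The remaining claims follow from $p_tw\le e^tw$ and dominated convergence.
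\end{proof}

\section{Symmetry of the generator}

Let $\mu$ be the product of standard Gaussian measures, so that $\mu(W)=1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\mu)$. On polynomials, the generator of \eqref{system} and its quadratic form are
\[
\cL=\frac12\sum_nk_n^2D_n^2,\qquad \cE(f)=(-\cL f,f)=\frac12\sum_nk_n^2\|D_nf\|^2,
\]
where $D_n=x_n\partial_{n+1}-x_{n+1}\partial_n$. Dilations commute with $\cL$, so our results transfer by scaling to the Gaussian measures $\mu_r$ of any variance $r>0$.

Let $h_j$ be the normalized Hermite polynomials. The products $h_\eta=\prod_nh_{\eta_n}(x_n)$, with $|\eta|:=\sum\eta_n<\infty$, form an orthonormal basis, and we put $\hat f(\eta)=(f,h_\eta)$. Let $H_m$ be the chaos spanned by the $h_\eta$ with $|\eta|=m$, let $J_m$ be the projection onto it, and let $H_m^N$ be its finite-dimensional subspace of functions of $x_1,\dots,x_N$. Then
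\begin{equation}\label{A}
\cA(f)=\sum_mm\|J_mf\|^2 .
\end{equation}
With $\partial_n^*=x_n-\partial_n$ we have $D_n=\partial_n^*\partial_{n+1}-\partial_{n+1}^*\partial_n$, so $\cL$ preserves each chaos.

\begin{proposition}\label{prop:esa}
The operator $\cL$ is essentially self-adjoint on polynomials.
\end{proposition}

\begin{proof}
We pass to the dual particle system, as in \cite{GKR}. Fix $n$ and write $(i,j)=(\eta_n,\eta_{n+1})$ and $\eta^{\pm}=\eta\pm2(e_n-e_{n+1})$. Then
\begin{align*}
D_n^2h_\eta={}&\sqrt{(i+1)(i+2)j(j-1)}\,h_{\eta^+}+\sqrt{(j+1)(j+2)i(i-1)}\,h_{\eta^-}\\
&-\big((i+1)j+(j+1)i\big)h_\eta .
\end{align*}
Let $f\in L^2(\mu)$ be orthogonal to all $(1-\cL)h_\eta$. Define $\omega(0)=\omega(1)=1$ and $\omega(i+2)=\omega(i)\sqrt{(i+1)/(i+2)}$. Put $u(\eta)=\hat f(\eta)/\prod_n\omega(\eta_n)$, and $u=0$ on sequences with a negative entry. Then
\[
u(\eta)=\frac12\sum_nk_n^2\Big[(i+1)j\big(u(\eta^+)-u(\eta)\big)+(j+1)i\big(u(\eta^-)-u(\eta)\big)\Big].
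\]
On $\{|\eta|=m\}$ the weights take finitely many values, so $u$ is square summable there and $|u|$ attains its maximum. The equation excludes a positive maximum and a negative minimum. Hence $f=0$, and $1-\cL$ has dense range. Since $\cL\le0$, this proves the claim.
\end{proof}

We set $P_t=e^{t\cL}$. By Proposition \ref{prop:esa} this is the self-adjoint semigroup of \cite[Corollary 5.2]{BFNZ}. We also use the finite system with a heat bath at site $N$:
\[
\cL_N=\frac12\sum_{n<N}k_n^2D_n^2+\frac12k_N^2(\partial_N^2-x_N\partial_N),\qquad P_t^N=e^{t\cL_N}.
\]
The operator $\cL_N$ is symmetric and preserves every $H_m^M$ with $M\ge N$, so polynomials are a core for it. For $f\in H_m^N$ we have $\|D_Nf\|=\|\partial_Nf\|$, and therefore
\begin{equation}\label{formN}
(-\cL_Nf,f)=\cE(f),\qquad f\in H_m^N .
\end{equation}
For a polynomial $f$ we have $\cL_Nf=\cL f$ for large $N$. Convergence on a common core \cite[Theorem VIII.25]{RS} implies that $P_t^N\to P_t$ strongly in $L^2(\mu)$.

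\section{Markov property and invariant measures}

\begin{definition}
For $x\in W$, let $P_t(x,\cdot)$ be the law of $U_tx+Z_t$, where, conditionally on $(W_n)$, the sequence $Z_t$ is centred Gaussian with covariance $1-U_tU_t^*$.
\end{definition}

This is a probability measure on $W$, because $\E\|Z_t\|_W^2\le1$.

\begin{proposition}\label{prop:mehler}
The kernel of $P_t^N$ on $\mathbb R^N$ is given by the same formula with $U_t^N$ in place of $U_t$. For every $x\in W$, its finite-dimensional marginals converge weakly to those of $P_t(x,\cdot)$. The kernels $P_t(x,\cdot)$ form a Feller transition function on $W$, which leaves $\mu$ invariant and induces the semigroup $P_t$ on $L^2(\mu)$.
\end{proposition}

\begin{proof}
Add $k_N\,d\widetilde W$ to the last equation of \eqref{galerkin}, where $\widetilde W$ is a new independent Brownian motion. The resulting linear equation has generator $\cL_N$. Write $U=U^N$. Conditionally on $(W_n)$, the solution is Gaussian with mean $U_tx$ and covariance
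\[
U_t\Big(\int_0^tk_N^2U_s^{-1}e_Ne_N^*(U_s^{-1})^*ds\Big)U_t^*=1-U_tU_t^*,
\]
since the integrand is the derivative of $U_s^{-1}(U_s^{-1})^*$. This kernel preserves $\mu$, and by It\^o's formula it agrees with $P_t^N$ on polynomials. So it induces $P_t^N$.

For $f=e^{i\langle u,\cdot\rangle}$, with $u$ supported in $[1,N]$, we obtain
\begin{equation}\label{char}
P_t^Nf(x)=\E\exp\Big(i\langle u,U_t^Nx\rangle-\tfrac12|u|^2+\tfrac12|(U_t^N)^*u|^2\Big).
\end{equation}
By Lemma \ref{lem:U} this tends to $\int f(y)P_t(x,dy)$ for each $x\in W$. Integration in $x$ shows that $\mu$ is invariant, so the kernel defines a contraction of $L^2(\mu)$. It equals $P_t$, because $P^N_tf\to P_tf$ and these functions $f$ are total.

By Lemma \ref{lem:U}(ii), the kernel preserves the bounded Lipschitz functions on $W$. For such functions the identity $P_{t+s}f=P_tP_sf$ holds almost everywhere, hence everywhere, since $\mu$ has full support in $W$.
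\end{proof}

\begin{remark}\label{rem:bath}
If $\nu=\infty$, then $s_t\equiv1$ \cite{BFM}. In this case $U_t$ is orthogonal, $Z_t=0$, and the energy is exactly conserved. If $\nu<\infty$, infinity acts as a heat bath, and the kernel associated with $\mu_r$ is the law of $U_tx+\sqrt r\,Z_t$. The second term cannot be dropped: for $x$ of law $\mu_r$ we have $\E(U_tx)_n^2=rs_t(n)\to0$. Thus the Galerkin limit $U_tx$, called the moderate solution in \cite{BFNZ}, does not preserve $\mu_r$, contrary to Proposition 4.1 there. The proof of \eqref{old} uses the invariance of $\mu_r$, and \eqref{old} is to be read as a statement about the self-adjoint semigroup studied here.
\end{remark}

\section{The birth and death process}

We now express (C1)--(C4) in terms of $p_t$. Part (i) below is the classical criterion for Hardy's inequality \cite{Mu}, and dyadic blocks are a standard tool for kernels of the form $R_{\max(i,j)}$; see \cite{AJPR}.

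\begin{lemma}\label{lem:bd}
(i) (C1) holds if and only if $\gamma>0$.

(ii) (C2) holds if and only if $\Tr p_t<\infty$ for some $t$.

(iii) If (C3) fails, then $\theta\equiv1$. If (C3) holds, then $\gamma>1/\nu$ and $e^{-\gamma t}\le\theta(t)\le Ce^{-\gamma t}$.

(iv) (C4) holds if and only if $Q(t)<\infty$ for some $t$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (blocks). Suppose that, for each $l$, the sequence $u_l$ is constant on $[1,2^l]$ and vanishes on $[2^{l+1},\infty)$. Then $|\langle u_{l'},u_l\rangle|\le2^{(l'+1-l)/2}|u_{l'}||u_l|$ for $l'<l$, and Schur's test gives
\begin{equation}\label{ao}
\Big|\sum_lu_l\Big|^2\le8\sum_l|u_l|^2 .
\end{equation}
We have $G=BB^*$, where $(Bv)_i=\sum_{n\ge i}v_n/k_n$. Let $B_l$ be the restriction of $B$ to sequences supported in $I_l=[2^l,2^{l+1})$. By \eqref{ao},
\begin{equation}\label{blocks}
B^*B\le8\bigoplus_lB_l^*B_l,\qquad \Tr B_l^*B_l=b_l .
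\end{equation}
Hence $1/\gamma=\|G\|\le8\sup b_l$. The $j$-th eigenvalue of $B_l^*B_l$ is at most $b_l/j$. So under (C2) the min-max principle gives $\Tr p_{8s}\le\sum_l\sum_{j\ge1}e^{-sj/b_l}<\infty$.

Conversely, let $u_l$ equal $1$ on $[1,2^l]$, vanish on $[2^{l+1},\infty)$, and be harmonic in between. Then $|u_l|^2\ge2^l$ and $\cD(u_l)=(\sum_{n\in I_l}k_n^{-2})^{-1}\le2^{l+1}/b_l$. Thus $\gamma\le2/b_l$, and Jensen's inequality gives $\langle u_l,p_tu_l\rangle\ge|u_l|^2e^{-2t/b_l}$. By \eqref{ao}, the sum of the orthogonal projections onto the vectors $u_l$ is at most $8$. Using also $0\le u_l\le1$, we get
\begin{equation}\label{lower}
\sum_le^{-2t/b_l}\le8\Tr p_t,\qquad 2^le^{-2t/b_l}\le Q(t).
\end{equation}
This proves (i) and (ii).

\textbf{Step 2} (lifetime). The function $\theta\le1$ is submultiplicative and has integral $\nu$, so $\theta\equiv1$ if $\nu=\infty$. Let $\nu<\infty$. We use the theorem of Karlin and McGregor (see \cite{Fill}): the passage time of a birth and death process from its lowest state to $N+1$ is distributed as a sum of independent exponential variables, whose means are the eigenvalues of the Green matrix of the process killed at $N+1$. These matrices converge to $G$ in trace norm. So under $\mathbf P_1$,
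\begin{equation}\label{KM}
\tau\overset{d}{=}\sum_j\kappa_j\zeta_j,\qquad \sum_j\kappa_j=\nu,
\end{equation}
where the $\zeta_j$ are independent standard exponential variables and the $\kappa_j>0$ are the eigenvalues of $G$. The largest one, $\kappa_1=1/\gamma<\nu$, is simple because $G$ has positive entries. Conditioning on $(\zeta_j)_{j\ge2}$ gives $\theta(t)\le e^{-\gamma t}\prod_{j\ge2}(1-\gamma\kappa_j)^{-1}$. Schur's test gives $\theta(t)\ge\|p_t\|$. This proves (iii).

\textbf{Step 3} (heat content). If $Q(t)<\infty$, then $s_t\not\equiv1$, so $\nu<\infty$ by Remark \ref{rem:bath}, and \eqref{lower} gives $\sup lb_l<\infty$.

Now assume (C4) and put $\beta=\sup lb_l$. Start the process at $n\ge16$, and let $L=\lfloor\frac14\log_2n\rfloor$ and $M=2^L$. The time spent below $M$ has mean at most $MR_n\le\nu n^{-3/4}$. The time $\tau'$ spent in $[M,\infty)$ is the lifetime of the process reflected at $M$, and it is stochastically largest when that process starts at $M$. The Green function of the reflected process is the restriction of $G$ to $[M,\infty)$. Its trace is at most $\nu$, and by \eqref{blocks} its norm is at most $8\beta/L$. Applying \eqref{KM} to this process, we get $\mathbf E_ne^{z\tau'}\le e^{2z\nu}$ for $z=L/(16\beta)$. With $T=1+2\nu+48\beta$, Markov's inequality yields
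\[
s_T(n)\le\nu n^{-3/4}+e^{-3L}\le(\nu+8)n^{-3/4}.
\]
Hence $Q(2T)=|s_T|^2<\infty$.
\end{proof}

\section{Estimates of the generator and of the kernel}

\begin{proposition}\label{prop:gap}
If $m\ge2$ and $f\in H_m^N$, then $\cE(f)\ge\gamma\|f\|^2$.
\end{proposition}

\begin{proof}
Identify $H_m^N$ with the symmetric tensors of order $m$ over $\mathbb R^N$, and write $U=U_t^N$. Multiplying \eqref{char} by $e^{|u|^2/2}$ and expanding in $u$ shows that $P_t^N$ acts as $\E(U^*)^{\otimes m}$. For unit tensors $\phi,\psi$,
\[
|\E\langle\phi,U^{\otimes m}\psi\rangle|^2\le\E|(U^*\otimes1)\phi|^2\ \E|(1\otimes U^{\otimes(m-1)})\psi|^2 .
\]
In the last factor we may discard all but one copy of the contraction $U$. By \eqref{UU}, each factor is then at most $\max_n(p_t^N1)_n\le\sqrt Ne^{-\gamma t}$. Letting $t\to\infty$, we see that all eigenvalues of $-\cL_N$ on $H_m^N$ are at least $\gamma$. Now apply \eqref{formN}.
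\end{proof}

The next bound improves as the order of the chaos grows. Define
\[
F(j)=\sum_{i=1}^{\lceil j/2\rceil}\frac2{2i-1},\qquad V(\eta)=\sum_nF(\eta_n),\qquad Vh_\eta=V(\eta)h_\eta .
\]
Then $F(0)=0$, $F(j)\ge2$ for $j\ge1$, and $F(j)\ge\log(1+j)$. In particular $V(\eta)\ge\log(1+|\eta|)$.

\begin{proposition}\label{prop:log}
For all $m$, $N$ and $f\in H_m^N$ we have $16\,\cE(f)\ge\gamma\,(Vf,f)$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (a logarithmic moment). We claim that
\begin{equation}\label{logmom}
\mu\big((h_j(x_n)^2-1)\log x_n^2\big)=F(j).
\end{equation}
Let $i=\lfloor j/2\rfloor$ and $\alpha=j-2i-\frac12$, and let $\ell_\alpha$ be the monic Laguerre polynomial of degree $i$. Under $h_j(x_n)^2\mu$, the variable $y=x_n^2/2$ has density proportional to $\ell_\alpha(y)^2y^\alpha e^{-y}$. Differentiate in $\alpha$ the identity
\[
\int_0^\infty\ell_\alpha(y)^2y^\alpha e^{-y}dy=i!\,\Gamma(i+\alpha+1).
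\]
The polynomial $\partial_\alpha\ell_\alpha$ has lower degree, so it is orthogonal to $\ell_\alpha$. Hence $\log y$ has mean $(\Gamma'/\Gamma)(\lceil j/2\rceil+\frac12)$, and \eqref{logmom} follows.

\textbf{Step 2} (a one-particle function). As in the Hoffmann-Ostenhof inequality \cite{HO}, we estimate the energy of the square root of a density. Put
\[
v_n=\Big(\sum_\eta\hat f(\eta)^2F(\eta_n)\Big)^{1/2}.
\]
Fix $n$, and let $f_1$ be obtained from $f$ by deleting the terms with $\eta_n=\eta_{n+1}=0$. This changes none of $v_n$, $v_{n+1}$ and $D_nf$, and $\|f_1\|^2\le\frac12(v_n+v_{n+1})^2$. Two different sequences $\eta$ with $|\eta|=m$ differ at two sites at least, so a function of one coordinate has no off-diagonal matrix elements between them. Therefore \eqref{logmom} gives
\[
v_n^2-v_{n+1}^2=\mu\Big(f_1^2\log\frac{x_n^2}{x_{n+1}^2}\Big).
\]
Let $\phi$ be the polar angle in the plane $(x_n,x_{n+1})$, so that $D_n=\partial_\phi$. The logarithm equals $D_n\chi$, where $\chi(\phi)=\int_0^\phi\log\cot^2s\,ds$. The function $\chi$ is $\pi$-periodic, and
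\[
|\chi|\le\chi(\pi/4)=2\int_0^1\frac{-\log y}{1+y^2}\,dy\le2 .
\]
Integration by parts in $\phi$ gives $|v_n^2-v_{n+1}^2|\le4\|f_1\|\,\|D_nf\|$. Consequently $(v_n-v_{n+1})^2\le8\|D_nf\|^2$. Since $v$ is finitely supported,
\[
\gamma\,(Vf,f)=\gamma|v|^2\le\cD(v)\le16\,\cE(f),
\]
as claimed.
\end{proof}

\begin{proposition}\label{prop:trace}
If $\gamma>0$ and $t\ge3/\gamma$, then $\Tr P_{20t}\le2^{\Tr p_t}$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (comparison with stirring). Let $\sigma_n$ exchange $x_n$ and $x_{n+1}$. On the basis $(h_\eta)$ it exchanges $\eta_n$ and $\eta_{n+1}$. The average $\bar f$ of $f$ over rotations of the plane $(x_n,x_{n+1})$ is $\sigma_n$-invariant. So Wirtinger's inequality gives
\[
2(f,f-\sigma_nf)=\|f-\sigma_nf\|^2\le4\|f-\bar f\|^2\le4\|D_nf\|^2 .
\]
Thus $4\cE(f)\ge(S_Nf,f)$ on $H_m^N$, where
\[
S_N=\sum_{n<N}k_n^2(1-\sigma_n)+k_N^21_{\{\eta_N>0\}}.
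\]
By \eqref{formN} and Proposition \ref{prop:log}, $-20\cL_N\ge S_N+\gamma V$ on $H_m^N$. The operators $S_N$ and $V$ commute. Apply the min-max principle and sum over $m$ to get
\begin{equation}\label{tr1}
\sum_\eta(P^N_{20t}h_\eta,h_\eta)\le\sum_\eta e^{-t\gamma V(\eta)}e^{-tS_N}(\eta,\eta),
\end{equation}
where $\eta$ runs over the sequences supported in $[1,N]$.

\textbf{Step 2} (return probability). Under the Markov chain generated by $-S_N$, the support of $\eta$ moves as a symmetric exclusion process, killed at rate $k_N^2$ while $N$ is occupied. Call its generator $\mathcal G$. We need Liggett's comparison with independent particles \cite[Chapter VIII]{Li} in the presence of killing. Let $A$ be the support of $\eta$, and put $u_s=p_s^N1_A$ and $\Phi_s(A')=\prod_{i\in A'}u_s(i)$. Then
\[
(\partial_s-\mathcal G)\Phi_s(A')=\sum_{n:\ n,n+1\in A'}k_n^2\big(u_s(n+1)-u_s(n)\big)^2\prod_{i\in A'\setminus\{n,n+1\}}u_s(i)\ge0 .
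\]
Since $\Phi_0(A')=1_{\{A'\subset A\}}$, it follows that $e^{-tS_N}(\eta,\eta)\le e^{t\mathcal G}\Phi_0(A)\le\Phi_t(A)$. Write $p=p_t^N$. The right-hand side of \eqref{tr1} is therefore at most
\begin{equation}\label{tr2}
\sum_{A\subset[1,N]}z^{|A|}\prod_{i\in A}\sum_{i'\in A}p(i,i'),\qquad z=\sum_{j\ge1}e^{-t\gamma F(j)}\le\sum_{j\ge2}j^{-3}<\frac14 .
\end{equation}

\textbf{Step 3} (counting maps). Enumerate the points of $A$, expand the product, and drop the condition that the points be distinct. This bounds \eqref{tr2} by
\[
\sum_{j\ge0}\frac{z^j}{j!}\sum_{\varphi}\ \sum_{i_1,\dots,i_j\le N}\ \prod_{\alpha=1}^jp(i_\alpha,i_{\varphi(\alpha)}),
\]
where $\varphi$ runs over all maps of $\{1,\dots,j\}$ into itself. Since $\sum_ip(i,i')\le1$, we can sum out the leaves of the graph of $\varphi$ one by one, until only cycles remain. A cycle of length $\ell$ contributes $\Tr p^\ell\le\Tr p\le y$, where $y=\Tr p_t$.

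A map is a set of cycles of rooted trees. So the exponential generating function of maps, with weight $y$ for each cycle, is $(1-\mathsf T(z))^{-y}$, where $\mathsf T$ is the tree function, $\mathsf T=ze^{\mathsf T}$; see \cite[Section II.5]{FS}. As $z<\frac12e^{-1/2}$, we have $\mathsf T(z)<\frac12$. Thus the left-hand side of \eqref{tr1} is at most $2^y$. Let $N\to\infty$ and use Fatou's lemma.
\end{proof}

We now prove a result in the opposite direction.

\begin{proposition}\label{prop:sing}
(i) If $\Tr p_{2t}=\infty$, then $P_t(x,\cdot)\perp\mu$ for $\mu$-almost every $x$.

(ii) If $Q(2t)=\infty$, then $P_t(0,\cdot)\perp\mu$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (a variance bound). Write $U=U^N$. Let $(K_\alpha)$ be a partition of $[1,N]$ and let $a^\alpha\in\mathbb R^N$. We claim that
\begin{equation}\label{var}
\operatorname{Var}\Big(\sum_\alpha\sum_{j\in K_\alpha}\sum_ia_i^\alpha\,U_t(i,j)^2\Big)\le2\sum_\alpha|a^\alpha|^2 .
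\end{equation}
Put $u_s^\alpha=p^N_{t-s}a^\alpha$ and $M_s=\sum_\alpha\sum_{j\in K_\alpha}\sum_iu_s^\alpha(i)U_s(i,j)^2$. By It\^o's formula,
\[
dM_s=2\sum_{n<N}k_n\sum_\alpha\big(u^\alpha_s(n+1)-u^\alpha_s(n)\big)\sum_{j\in K_\alpha}U_s(n,j)U_s(n+1,j)\,dW_n .
\]
Since $\sum_j|U_s(n,j)U_s(n+1,j)|\le1$, we get $d\langle M\rangle_s\le4\sum_\alpha\cD(u_s^\alpha)\,ds$. Moreover $\int_0^t\cD(u_s^\alpha)\,ds\le\frac12|a^\alpha|^2$, and \eqref{var} follows.

\textbf{Step 2} (proof of (i)). For a finitely supported matrix $a$, with Hilbert--Schmidt norm $|a|$, define
\[
\Psi(x,y)=\sum_{i,j}a_{ij}(y_i^2-1)(x_j^2-1).
\]
Under $\mu\otimes\mu$ it has mean $0$ and variance $4|a|^2$. Let $(X,Y)\in\mathbb R^{2N}$ have law $\mu(dx)P_t^N(x,dy)$, with $N$ large. Conditionally on $U_t$, this vector is centred Gaussian, its coordinates have variance $1$, and its covariance matrix is at most $2$. In terms of conditional Wick products,
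\[
(Y_i^2-1)(X_j^2-1)={:}Y_i^2X_j^2{:}+4U_t(i,j)\,{:}Y_iX_j{:}+2U_t(i,j)^2 .
\]
When the covariance is at most $2$, the variance of a homogeneous Wick polynomial of degree $m$ is at most $2^m$ times its value for the identity covariance. Hence $\operatorname{Var}(\Psi\mid U_t)\le128|a|^2$. Also $\E(\Psi\mid U_t)=2\sum a_{ij}U_t(i,j)^2$, and this has variance at most $8|a|^2$ by \eqref{var} for the partition into single points. Letting $N\to\infty$, we obtain from Proposition \ref{prop:mehler} and Fatou's lemma
\[
\iint\Big(\Psi(x,y)-2\sum_{i,j}a_{ij}p_t(i,j)\Big)^2\mu(dx)P_t(x,dy)\le136|a|^2 .
\]
Take for $a$ the restriction of $p_t$ to $[1,M]^2$. Then $|a|^2\to\Tr p_{2t}=\infty$ as $M\to\infty$. By Chebyshev's inequality, the probability of $\{\Psi>|a|^2\}$ tends to $1$ under $\mu(dx)P_t(x,dy)$ and to $0$ under $\mu\otimes\mu$. The two measures are thus singular, and Fubini's theorem gives (i).

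\textbf{Step 3} (proof of (ii)). Let $\Psi(y)=\sum_ia_i(1-y_i^2)$. Under $\mu$ it has mean $0$ and variance $2|a|^2$. Under $P_t^N(0,\cdot)$ its conditional variance is at most $2|a|^2$, and its conditional mean is $\sum_{i,j}a_iU_t(i,j)^2$. Use \eqref{var} with a single class and let $N\to\infty$. This gives
\[
\int\big(\Psi(y)-\langle a,s_t\rangle\big)^2P_t(0,dy)\le4|a|^2 .
\]
Take $a=s_t1_{[1,M]}$, so that $|a|^2\to Q(2t)=\infty$. The events $\{\Psi>|a|^2/2\}$ separate the two measures as before.
\end{proof}

\section{Ergodicity}

The coefficients $k_n>0$ are still arbitrary, and $g$ is given by \eqref{g}. We normalize $\|\cdot\|_{\TV}$ so that singular probability measures are at distance $2$.

\begin{theorem}\label{thm:Lp}
For all $t\ge0$ and $f\in L^2(\mu)$,
\begin{equation}\label{main}
\cA(P_tf)\le e^{-2gt}\cA(f),\qquad \|P_tf-\mu f\|^2\le e^{-2gt}\|f-\mu f\|^2,
\end{equation}
and in both inequalities the factor is optimal for every $t$. For $1<p<\infty$ there is $C_p$, depending only on $p$, such that
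\begin{equation}\label{Lp}
e^{-gt}\le\|P_t-\mu\|_{L^p\to L^p}\le C_pe^{-gt},\qquad t\ge0 .
\end{equation}
Moreover, $g>0$ if and only if (C1) holds.
\end{theorem}

\begin{proof}
On $H_1$ we have $\cL x_n=-\frac12d_nx_n$. On $H_m$, $m\ge2$, we have $-\cL\ge\gamma$ by Propositions \ref{prop:esa} and \ref{prop:gap}. This bound is optimal on $H_2$, since $f=\sum u_nh_2(x_n)$ has $\|f\|=|u|$ and $\cE(f)=\cD(u)$. Together with \eqref{A}, this proves \eqref{main} and its optimality. The last assertion follows from Lemma \ref{lem:bd}(i).

By symmetry, the norms of $P_t-\mu$ for conjugate exponents are equal. Interpolation between them gives the lower bound in \eqref{Lp}, and for the upper bound we may assume $p>2$. Nelson's inequality \cite[Chapter 5]{Ja} gives $\|J_mf\|_{L^q}\le(q-1)^{m/2}\|J_mf\|$ for $q\ge2$. Hence
\[
\|P_tJ_m\|_{L^p\to L^p}\le(p-1)^{m/2}e^{-gt},\qquad m\ge1 .
\]
Choose $M$ with $\log(1+M)\ge16(p-1)$, and put $J=1-\sum_{m<M}J_m$. Proposition \ref{prop:log} and Nelson's inequality give
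\[
\|P_tJ\|_{L^2\to L^2}\le e^{-(p-1)\gamma t},\qquad \|P_tJ\|_{L^{2p}\to L^{2p}}\le1+\sum_{m<M}(2p-1)^{m/2}.
\]
The Riesz--Thorin theorem, with weight $1/(p-1)$ on $L^2$, yields $\|P_tJ\|_{L^p\to L^p}\le C_p'e^{-\gamma t}$. Adding the terms with $1\le m<M$ proves \eqref{Lp}.
\end{proof}

\begin{theorem}\label{thm:ae}
If (C2) holds, then for $\mu$-almost every $x$ the limit
\[
\lim_{t\to\infty}e^{gt}\,\|P_t(x,\cdot)-\mu\|_{\TV}
\]
exists and lies in $(0,\infty)$, and $g>0$. If (C2) fails, then for $\mu$-almost every $x$ we have $P_t(x,\cdot)\perp\mu$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Assume (C2). Then (C1) holds, so $g>0$. By Lemma \ref{lem:bd}(ii) and Proposition \ref{prop:trace}, $\Tr P_T<\infty$ for some $T$. So the functions of mean zero have an orthonormal basis $(\psi_j)$ with $\cL\psi_j=-g_j\psi_j$, where $\min g_j=g$ and each $\psi_j$ lies in one chaos. For almost every $x$ the series
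\[
\rho_x=1+\sum_je^{-g_jT}\psi_j(x)\psi_j
\]
converges in $L^2(\mu)$. Testing against a countable determining family of functions shows that $P_T(x,\cdot)=\rho_x\mu$ for almost every $x$. For such $x$ and all $t\ge T$, the Markov property and symmetry give $P_t(x,\cdot)=(P_{t-T}\rho_x)\mu$. As $t\to\infty$,
\[
e^{gt}(P_{t-T}\rho_x-1)\longrightarrow\sum_{j:\,g_j=g}\psi_j(x)\psi_j
\]
in $L^2(\mu)$, hence in $L^1(\mu)$. A nonzero element of $H_m$, $m\ge1$, has an absolutely continuous law \cite{Sh}. So the limit is nonzero for almost every $x$.

If (C2) fails, Lemma \ref{lem:bd}(ii) and Proposition \ref{prop:sing}(i) give singularity at all integer times, for almost every $x$. The distance to $\mu$ is nonincreasing in $t$, so it equals $2$ at all times.
\end{proof}

For a probability density $f$ with respect to $\mu$, put $\Ent f=\mu(f\log f)$.

\begin{theorem}\label{thm:ent}
For every $t\ge0$,
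\[
\sup_{0<\Ent f<\infty}\frac{\Ent P_tf}{\Ent f}=\theta(t).
\]
If (C3) holds, this number lies between $e^{-\gamma t}$ and $Ce^{-\gamma t}$, and its integral over $t$ is $\nu$. If (C3) fails, it equals $1$ for all $t$.
\end{theorem}

\begin{proof}
For the upper bound we follow \cite{BHL}. Let $f$ be a smooth density on $\mathbb R^N$ such that $f$, $1/f$ and $\nabla f$ are bounded, and put $I(f)=\mu(|\nabla f|^2/f)$. Write $U=U_t^N$, and let $Y=Ux+Z$ have law $P_t^N(x,\cdot)$, as in Proposition \ref{prop:mehler}. Then $\nabla P_t^Nf(x)=\E\,U^*\nabla f(Y)$, and the Cauchy--Schwarz inequality gives
\[
\frac{|\nabla P_t^Nf(x)|^2}{P_t^Nf(x)}\le\E\,\frac{|U^*\nabla f(Y)|^2}{f(Y)} .
\]
If $x$ has law $\mu$, then $Y$ has law $\mu$ and is independent of $U$. So \eqref{UU} gives $I(P_t^Nf)\le\theta(t)I(f)$. The Ornstein--Uhlenbeck semigroup $O_s=\sum e^{-ms}J_m$ commutes with $P_t^N$, and $\Ent f=\int_0^\infty I(O_sf)\,ds$. Hence $\Ent P_t^Nf\le\theta(t)\Ent f$.

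Entropy is lower semicontinuous in $L^1(\mu)$, so we may let $N\to\infty$. By truncation, conditioning and smoothing, any density of finite entropy is an $L^1$ limit of densities of the above kind, with convergence of the entropies. This proves the upper bound.

For the lower bound take $f=e^{ax_1-a^2/2}$, so that $\Ent f=a^2/2$. By Lemma \ref{lem:U} and Proposition \ref{prop:mehler}, $\mu(x_i^2P_tf)=1+a^2p_t(1,i)$. For $0<c<1$, the variational inequality for entropy with the test function $\frac c2\sum_{i\le M}x_i^2$ gives
\[
\Ent P_tf\ge\frac{ca^2}2\sum_{i\le M}p_t(1,i)+\frac M2\log(1-c).
\]
Divide by $a^2/2$ and let $a\to\infty$, then $M\to\infty$ and $c\to1$. This proves the identity. The remaining claims follow from Lemma \ref{lem:bd}(iii).
\end{proof}

\begin{theorem}\label{thm:every}
If (C4) holds, there is $C$ such that
\begin{equation}\label{TV}
\|P_t(x,\cdot)-\mu\|_{\TV}\le C(1+\|x\|_W^2)\,e^{-gt},\qquad x\in W,\ t\ge0 .
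\end{equation}
The rate $g$ is optimal, and $\mu$ is the only invariant probability measure of this transition function. If (C4) fails, then $P_t(0,\cdot)\perp\mu$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{lem:bd}(iv) and Proposition \ref{prop:sing}(ii). Assume (C4) and fix $T$ with $Q(T)<\infty$. It is enough to prove \eqref{TV} for $t\ge T+1$.

Since $Q(t)=|s_{t/2}|^2$, we have $Q(t)\le e^{-\gamma(t-T)}Q(T)$ for $t\ge T$. Since $s_t$ decreases in $t$ and $G(n,j)\le R_n$,
\begin{equation}\label{surv}
s_t(n)\le\int_{t-1}^\infty s_u(n)\,du=(Gs_{t-1})_n\le R_nQ(t-1)\le Cw_ne^{-\gamma t},
\end{equation}
where we used \eqref{wR}. The process stays at $n$ up to time $u$ with probability $e^{-d_nu}$, so
\begin{equation}\label{hold}
e^{-d_nt}\le e^{-2g(t-T-1)}s_{T+1}(n)\le Cw_ne^{-2gt}.
\end{equation}

Let $\mathcal N(y,\Sigma)$ denote the Gaussian law with mean $y$ and covariance $\Sigma$. For $y\in l^2$ and a trace class operator $0\le K\le1$ we have
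\begin{equation}\label{gauss}
\|\mathcal N(y,1-K)-\mu-\langle y,\cdot\rangle\mu\|_{\TV}\le2\Tr K+|y|^2 .
\end{equation}
Indeed, on the line $\mathcal N(0,1)\ge\sqrt{1-\kappa}\,\mathcal N(0,1-\kappa)$, so these two laws are at distance at most $2\kappa$. Diagonalizing $K$, we get $\|\mathcal N(y,1-K)-\mathcal N(y,1)\|_{\TV}\le2\Tr K$. The case $K=0$ of \eqref{gauss} is Taylor's formula for the one-dimensional Gaussian density, whose second derivative has $L^1$ norm at most $2$.

Apply \eqref{gauss} with $y=U_tx$ and $K=U_tU_t^*$. This is allowed almost surely, because $\E|U_tx|^2=\sum s_t(n)x_n^2$ and $\E\Tr K=Q(t)$ are finite. Averaging, and using $\E U_t=\diag(e^{-d_nt/2})$, we obtain
\[
\|P_t(x,\cdot)-\mu\|_{\TV}\le\Big(\sum_ne^{-d_nt}x_n^2\Big)^{1/2}+\sum_ns_t(n)x_n^2+2Q(t).
\]
Now \eqref{surv} and \eqref{hold} give \eqref{TV}. Uniqueness of the invariant measure follows by dominated convergence. The rate is optimal by Theorem \ref{thm:ae}, since (C4) implies (C2).
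\end{proof}

\begin{corollary}
Let $k_n=\lambda^n$, $\lambda>1$, and $q=\lambda^{-2}$. Then (C1)--(C4) hold, $g=\min\{\gamma,\lambda^2/2\}$ and $2g>1/\nu$. The number $\gamma$ is the smallest positive zero of
\[
\sum_{j\ge0}\frac{(-z)^jq^{j(j+1)/2}}{(1-q)^2(1-q^2)^2\cdots(1-q^j)^2}.
\]
For $\lambda=2$, the exponent $1/\nu=9/4$ in \eqref{old} is replaced by the optimal exponent $2g=4$.
\end{corollary}

\begin{proof}
The conditions are immediate, and $2g\ge\gamma>1/\nu$ by Lemma \ref{lem:bd}(iii). The number $\gamma$ is the smallest zero of $\det(1-zB^*B)$, and $B^*B$ has entries $\min(n,m)/(k_nk_m)$. Its principal minor with indices $n_1<\dots<n_j$ equals $\prod_i(n_i-n_{i-1})q^{n_i}$, where $n_0=0$. Summing over the increments gives $\prod_{i\le j}q^i(1-q^i)^{-2}$, so the determinant is the stated series. For $\lambda=2$ we have $\gamma>9/4>\lambda^2/2$, so $g=2$.
\end{proof}

\begin{remark}
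Exponential ergodicity does not require anomalous dissipation. For $k_n=n$, condition (C1) holds and (C2) fails. For $k_n^2=n^2\log\log(n+2)$ we have $b_l\asymp1/\log l$, so (C2) holds and (C3) fails. In both cases $\nu=\infty$, and the energy is exactly conserved by Remark \ref{rem:bath}. So the polynomial rate indicated for $\nu=\infty$ in \cite[Remark 6.6]{BFNZ} need not be the true one. Every positive sequence $(b_l)$ arises from some coefficients, so (C3) and (C4) differ as well.
\end{remark}

\begin{remark}\label{rem:LSI}
No choice of coefficients gives a logarithmic Sobolev inequality. Let $f\mu$ be the centred Gaussian product measure with variances $a^2,a,1,1,\dots$ As $a\to\infty$ we have $\Ent f\sim a^2/2$, whereas $\cE(\sqrt f)=(k_1^2+k_2^2)(a-1)^2/(8a)$.
\end{remark}

\begin{remark}
When (C2) holds and (C4) fails, the set of points from which the system converges in total variation has full measure but does not contain $0$. We do not have an explicit description of this set.
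\end{remark}

\end{document}
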